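\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathscr D}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[An elementary proof of the Christoffel gap recurrence]
{An elementary proof of the gap probability recurrence
for Christoffel-transformed even weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Selemenchuk showed how the gap probability recurrence of an even discrete
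Pearson weight changes under $w\mapsto x^2w$, using modifications of
symmetric $d$-connections. We prove his theorem with orthogonal
polynomials and $2\times2$ matrices alone. The Christoffel map is one step
of the three-term recurrence. The recurrence coefficient comes from a
single identity: the second ratio of gap probabilities centred at $s$ is
$\det A_0/\det A(s)$, where $A_0$ is the constant Laurent coefficient at
$s$ of the difference matrix $A$. We also obtain a product formula for
this ratio.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak X=\{x\in\mathbb Z:|x|\le N\}$ and $1\le k<N\le\infty$.
Let $w$ be a positive even weight on $\mathfrak X$ with
$\sum(1+|x|^{4k-2})w(x)<\infty$, and put $\widehat w=x^2w$.
For $v=w,\widehat w$, let $\mu_s[v]=\sum_{|x|\le s}v(x)\delta_{x^2}$, and let
$\Delta_s[v]$ be the $k\times k$ Hankel determinant of its moments.
Give a $k$-point set $I$ probability proportional to
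$\prod_{y<y'\in I}(y-y')^2\prod_{y\in I}\mu_\infty[v](\{y\})$.
By the Cauchy--Binet formula, the probabilities that $\max I\le s^2$ are
\begin{equation}\label{gap}
 \E_s=\Delta_s[w]/\Delta_\infty[w],\qquad
 \widehat\E_s=\Delta_s[\widehat w]/\Delta_\infty[\widehat w].
\end{equation}

\subsection*{Previous results}
Borodin and Boyarchenko \cite{BB} found recurrences for discrete gap
probabilities under a rational Pearson condition. Arinkin and Borodin
\cite{AB} identified such probabilities with $\tau$-functions of
$d$-connections and computed their second ratios. Dzhamay and Knizel
\cite{DK} treated the $q$-Racah ensemble, whose connection has an
involutive symmetry. The weight $\widehat w$ arises in symplectic skew Howe
duality \cite{NNS}.

The main theorem of Selemenchuk \cite[Theorem~5.2]{S} concerns Pearson
ratios of degree one or two. It says that $\E_s$ and $\widehat\E_s$ satisfy
recurrences given by the same rational function of spectral coordinates,
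with one parameter shifted, and that a birational map conjugates the two
evolutions. To my knowledge, the proof in \cite{S} is the only previous
one. It uses the cohomology and splitting of vector bundles on
$\mathbb P^1$, stability, and elementary modifications of moduli problems.

\subsection*{What is new}
We prove this theorem in full (Theorem~\ref{main}), together with the local
formula for Pearson ratios of any degree \cite[Proposition~5.1]{S}. We use
no bundles, no Riemann--Hilbert problem and no result of \cite{S}.
There are two simplifications.
\begin{enumerate}
\item We work only with the orthogonal polynomials of $w$ in the variable
$x$. The two ensembles become the degrees $2k-2$ and $2k-1$ of one family.
The Christoffel map is then the three-term recurrence, and its
invertibility is the identity $J^2=-I$ for $J=\smat0{-z}{1/z}0$.
\item We prove a constant-term formula for the second ratio
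(Lemma~\ref{centre}). The recurrence coefficient of \cite{S} is this
formula after one row operation and one column operation.
\end{enumerate}
The proof does not need the assumption in \cite{S} that the singular points
are distinct. It also shows that the maps are defined along the whole
orbit of a positive weight. Section~\ref{extra}, which is not needed for
the main theorem, gives a product formula and proves the conjugacy at
arbitrary points of the spectral charts. I know of no earlier statement of
the constant-term formula or the product formula. The statements of
\cite{S} about moduli groupoids outside the charts are neither used nor
reproved.

The coordinates and maps in Section~\ref{statement} are Selemenchuk's.
The relation between odd polynomials for $w$ and even polynomials for
$x^2w$ is classical \cite[Chapter~I]{C} and appears in \cite{NNS,S}.
Matrices of polynomials and Cauchy transforms, and their nilpotent update
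when a node is added, appear in \cite{BB}. Lemma~\ref{cas} uses the standard
Casoratian argument for semiclassical weights; compare \cite{W}.

\section{The statement}\label{statement}

Put $u=z(z+1)$, $\psi=z+\frac12$ and $\bar F(z)=F(-z-1)$. Then
$\bar u=u$, $\bar\psi=-\psi$ and $\psi^2=u+\frac14$. Every polynomial is
uniquely of the form $\psi B_1(u)+B_0(u)$; for example,
\begin{equation}\label{zsq}
 z^2=-\psi+(u+\tfrac12).
\end{equation}
Assume the Pearson condition
\begin{equation}\label{pearson}
 w(j+1)/w(j)=\varrho(j)\quad(j,j+1\in\mathfrak X),\qquad
 \varrho=\bar d/d,\qquad d=z^m+\nu z^{m-1}+\cdots,
\end{equation}
where $m\in\{1,2\}$ and $d$ is real and coprime to $\bar d$. Thus
$d(j)\bar d(j)\ne0$ for these $j$. For a cutoff $1\le s<N$, put
\[
 a=s+1,\qquad \sigma=(u-s(s+1))\,d,\qquad c_s=(z+1)\sigma,\qquad
 \sD(u)=u\sigma\bar\sigma=-c_s\bar c_s .
\]
For rational matrices write $A^G(z)=G(z+1)^{-1}A(z)G(z)$, so that
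$(A^G)^H=A^{GH}$. Put $Z[\beta]=\smat1\beta01$. We call $A$ and $A^S$
\emph{equivalent} if $S$ is upper triangular, with nonzero constant
diagonal entries and $S_{12}$ affine in $z^2$.

\subsection*{Normal forms}
A polynomial matrix is \emph{symmetric} at cutoff $s$ if
\begin{equation}\label{sym}
 \Pi=\mat{-\bar B}{t}{\ell}{B},\qquad \ell,t\in\mathbb C[u],\qquad
 \det\Pi=\sD .
\end{equation}
This shape means $\bar\Pi=-\adj\Pi$, an identity preserved by
$\Pi\mapsto\Pi^G$ when $G$ is even and $\det G$ is constant.
A \emph{normal form} is a symmetric matrix with $\ell=u-f$ and
$B=\psi h(u)+p$, where $f,p$ are constants. Constant diagonal matrices
rescale $\ell$ and fix $B$, while $Z[\beta]$ fixes $\ell$ and adds
$\beta\ell$ to $B$. By \eqref{zsq}, an equivalence class therefore contains
at most one normal form, and it is found by polynomial division.

Let $\cN_{s,\gamma}$ be the set of normal forms with
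\begin{equation}\label{h}
 h=\gamma u+\mathrm{const}\quad(m=1),\qquad
 h=u^2+\tfrac12\bigl(\gamma^2-\tfrac54+[u^4]\sD\bigr)u+\mathrm{const}
 \quad(m=2).
\end{equation}
With $b=h(f)$, this set is the surface $p^2=(f+\frac14)b^2-\sD(f)$.
Write $(z+1)d=\psi L(u)+M(u)$ and $r=f-s(s+1)$, and evaluate $L,M$ at $f$.
The \emph{spectral coordinates} are $f$ and $g=(p-rM)/(b-rL)$, on the chart
where $r\ne0$, $b\ne rL$ and $g^2\ne f+\frac14$.
Since $\sD(f)=r^2((f+\frac14)L^2-M^2)$, one recovers $b,p$ from the linear
equations
\[
 p-rM=g(b-rL),\qquad g(p+rM)=(f+\tfrac14)(b+rL).
\]
So every statement about normal forms can be read in the coordinates $(f,g)$.

\subsection*{The maps}
For a rational matrix $A$, put $\Lambda=A_{11}/A_{21}$ and
\[
 \lambda=\Lambda(s),\qquad\theta=-\Lambda'(s),\qquad e=\binom\lambda1,\qquad
 U=I+\frac{2a}{\theta(z^2-a^2)}\,e\,(-1,\lambda),
\]
\begin{equation}\label{Q}
 \cQ_s[A]=\left.1+\frac{\det(Ae,A'e)}{\theta\det A}
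 -\frac{4a(a+1)\det(e,Ae)^2}{(2a+1)^2\theta^2\det A}\,\right|_{z=a}.
\end{equation}
These do not change when $A$ is multiplied by a scalar function.
For $\epsilon=\pm1$, let $T_{\gamma,\epsilon}=Z[qz^2]$, where $q=\epsilon$
if $m=1$ and $q=\epsilon\gamma-1$ if $m=2$.
Given $\gamma$ and $P\in\cN_{s,\gamma}$, put $T=T_{\gamma,+}$ and
$\Pi=P^T$, and define the following.
\begin{itemize}
\item The \emph{recurrence coefficient} is $\cQ_s(P;\gamma)=\cQ_s[\Pi]$.
\item \emph{Point addition}: $\Phi_sP$ is the normal form of
$(c_{s+1}/c_s)\Pi^U$ at cutoff $s+1$. Here $U$ is formed from $\Pi$, and we
require $\Pi_{21}(s)\theta\ne0$.
\item The \emph{Christoffel map}: $\cC_sP$ is the normal form of
$\Pi^{Z[\lambda_0]J}$, where $J=\smat0{-z}{1/z}0$ and
$\Pi(0)\binom{\lambda_0}1=0$. There is at most one such $\lambda_0$, because
$\det\Pi$ has a simple zero at $0$.
\end{itemize}
Each is a rational function or map, defined where its recipe makes sense.

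\subsection*{The matrices of the two weights}
Let $s\ge k$. For $j=k-1,k$, let $\mathsf p_j$ be monic of degree $j$ and
orthogonal to lower degrees for $\mu_s[v]$. Put
\[
 \cR_v\mathsf p(y)=\sum_{|x|\le s}\frac{v(x)\mathsf p(x^2)}{y-x^2},\qquad
 E_v(z)=\left.\mat{\mathsf p_{k-1}}{\mathsf p_k}
 {\cR_v\mathsf p_{k-1}}{\cR_v\mathsf p_k}\right|_{y=z^2}.
\]
Let $P_s$ and $\widehat P_s$ be the normal forms of
\begin{equation}\label{weights}
 c_s\diag\Bigl(1,\frac{z\varrho}{z+1}\Bigr)^{E_w}
 \qquad\text{and}\qquad
 c_s\diag\Bigl(\frac z{z+1},\varrho\Bigr)^{E_{\widehat w}}.
\end{equation}

\begin{theorem}\label{main}
Put $\gamma=\nu+\frac{3-m}2-2k$. If $m=2$, assume $\gamma\ne0,1$, as in
\cite{S}. Let $k\le s<N$. Then all the expressions below are defined, and
the following hold.
\begin{enumerate}
\item[(a)] $P_s\in\cN_{s,\gamma}$, $\widehat P_s\in\cN_{s,\gamma-1}$ and
$\widehat P_s=\cC_sP_s$. The map $\cC_s$ has a rational inverse.
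\item[(b)] If $s\le N-2$, then
\[
 \frac{\E_{s+2}\E_s}{\E_{s+1}^2}=\cQ_s(P_s;\gamma),\qquad
 \frac{\widehat\E_{s+2}\widehat\E_s}{\widehat\E_{s+1}^{\,2}}
 =\cQ_s(\widehat P_s;\gamma-1).
\]
\item[(c)] If $s\le N-2$, then $P_{s+1}=\Phi_sP_s$ and
$\widehat P_{s+1}=\Phi_s\widehat P_s=\cC_{s+1}\Phi_s\cC_s^{-1}\widehat P_s$.
\item[(d)] $\widehat\E_s=\E_s\,\varepsilon_H(s)/\varepsilon_H(\infty)$, where
$\varepsilon_H(s)=\mathsf p_k(0)$ for the measure $\mu_s[w]$.
This holds for all $s\ge k$ without \eqref{pearson}, and gives the initial
values at $s=k,k+1$.
\end{enumerate}
\end{theorem}

In the coordinates $(f,g)$ this is \cite[Theorem~5.2]{S}. In the notation of
that paper,
\[
 T=T_\infty(z^2),\quad U=R(z^2)^{-1},\quad TZ[\lambda_0]J=zM_0(z^2),\quad
 Y=(\Pi e)_2,\quad F=\det(e,\Pi e),
\]
so that $YF'-Y'F=\det(\Pi e,\Pi'e)$. The splitting frame of
\cite[\S5.3]{S}, taken at cutoff $s$, is $E_v\smat1{-z^2}02$, so it gives
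matrices equivalent to \eqref{weights}. The second matrix in
\eqref{weights} includes the normalizing factor $z/(z+1)$ used there.

\section{Moving the cutoff}\label{local}

In this section $\varrho$ may be any rational function with
$\varrho(j)=w(j+1)/w(j)$ on the lattice edges. Put $D=\diag(1,\varrho)$.

\subsection*{Orthogonal polynomials}
Let $\pi_0,\dots,\pi_{2s}$ be the monic orthogonal polynomials for $w$ on
$\{-s,\dots,s\}$, with squared norms $\eta_j>0$. We use these classical
facts \cite[Chapter~I]{C}: $\pi_j$ has the parity of $j$; its zeros lie in
$(-s,s)$; $z\pi_j=\pi_{j+1}+\beta_j\pi_{j-1}$ with $\beta_j>0$ for
$1\le j<2s$; and, for $n<2s$,
\begin{equation}\label{CD}
 \sum_{j\le n}\frac{\pi_j(x)\pi_j(y)}{\eta_j}
 =\frac{\pi_{n+1}(x)\pi_n(y)-\pi_n(x)\pi_{n+1}(y)}{\eta_n(x-y)} .
\end{equation}
For a polynomial $\phi$, put $\phi^*(z)=\sum_{|x|\le s}w(x)\phi(x)/(z-x)$.
Then $\pi_j^*$ has the parity of $j+1$, and orthogonality gives
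\begin{equation}\label{asym}
 \pi_j=z^j(1+O(z^{-2})),\qquad \pi_j^*=\eta_jz^{-j-1}(1+O(z^{-2})).
\end{equation}
For $j\ge1$ we have $(z\pi_j)^*=z\pi_j^*$. Hence the columns
$X_j=(\pi_j,\pi_j^*)^{\mathsf T}$ satisfy the same three-term recurrence.

Fix $0\le n<2s$. Consider the polynomials $\phi$ of degree at most $n+2$
that have the parity of $n$ and are orthogonal to all degrees below $n$.
The last condition means $\phi^*=O(z^{-n-1})$. This space has the basis
$\pi_n,z\pi_{n+1}$. For any basis $\phi_1,\phi_2$, call
\[
 V=\mat{\phi_1}{\phi_2}{\phi_1^*}{\phi_2^*}
\]
a \emph{frame} of degree $n$ at cutoff $s$. Call it \emph{adapted} if
$\deg\phi_1\le n$. Thus the frames are $V_nC$, where
\[
 V_n=(X_n,\ zX_{n+1})
\]
and $C$ is constant and invertible, and the adapted frames are those with
$C$ upper triangular. The function $\det(X_n,X_{n+1})$ has no poles and
tends to $-\eta_n$. So $\det V=\delta z$, with $\delta=-\eta_n\det C\ne0$.

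Let $\tau(s)$ be the Gram determinant of $x^n,x^{n-2},\dots$ for $w$ on
$\{-s,\dots,s\}$. This covers both ensembles. Indeed, since
$1/(z-x)=(z+x)/(z^2-x^2)$ and $w$ is even,
\[
 (\mathsf p(z^2))^*=z\,\cR_w\mathsf p(z^2),\qquad
 (z\mathsf p(z^2))^*=\cR_{\widehat w}\mathsf p(z^2).
\]
It follows that $\diag(1,z)E_w$ and $\diag(z,1)E_{\widehat w}$ are adapted
frames. Therefore
\begin{equation}\label{dict}
 \begin{gathered}
 \text{the matrices \eqref{weights} are $c_sD^V$ for adapted frames $V$ of
 degrees $2k-2$ and $2k-1$,}\\
 \text{and in these degrees $\tau(s)$ equals $\Delta_s[w]$ and
 $\Delta_s[\widehat w]$, respectively.}
 \end{gathered}
\end{equation}

\begin{lemma}[Constant-term formula]\label{centre}
Let $V$ be a frame at cutoff $s<N$, and expand
$A=D^V=A_{-1}/(z-s)+A_0+O(z-s)$. Then
\[
 \frac{\tau(s+1)\tau(s-1)}{\tau(s)^2}=\frac{\det A_0}{(\det A)(s)},
 \qquad\text{where }\det A=\frac{z\varrho}{z+1}.
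\]
\end{lemma}

\begin{proof}
Put $\kappa_\pm=\tau(s\pm1)/\tau(s)$, $W=\phi_1\phi_2'-\phi_1'\phi_2$ and
$K=\pi_n^2/\eta_n+\pi_{n-2}^2/\eta_{n-2}+\cdots$.
Adding \eqref{CD} at $y=x$ to $(-1)^n$ times \eqref{CD} at $y=-x$ gives
$2K(x)=-W(x)/(\delta x)$ for $V_n$, and hence for every frame.
In an orthonormal basis, adding or removing the nodes $\pm x$ changes the
Gram matrix $I$ by a rank-one matrix of trace $\pm2w(x)K(x)$. Thus, with
$\omega=w(a)/(\delta a)$,
\begin{equation}\label{kappa}
 \kappa_+=1-\omega W(a),\qquad
 \kappa_-=1+\frac{w(s)W(s)}{\delta s}=1+\frac{\omega W(s)}{(\det A)(s)} .
\end{equation}

Let $\phi=(\phi_1,\phi_2)$ and $\xi=(-\phi_2,\phi_1)^{\mathsf T}$. Then
$V\xi=(0,\delta z)^{\mathsf T}$ and $\phi'\xi=-\phi\xi'=W$. The definition
$A=V(z+1)^{-1}DV(z)$ gives
\begin{equation}\label{three}
 \phi(z+1)A(z)=\phi(z),\qquad A(z)\xi(z)=\det A(z)\,\xi(z+1),\qquad
 A_{-1}=\omega\,\xi(a)\phi(s).
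\end{equation}
For the last equality, note that only the second row of $V(z)$ has a pole
at $s$, and its residue is $w(s)\phi(s)$. By \eqref{kappa}, the constant
terms at $s$ of the first two equalities are
\begin{equation}\label{eigen}
 \phi(a)A_0=\kappa_+\phi(s),\qquad A_0\xi(s)=\kappa_-(\det A)(s)\,\xi(a).
\end{equation}
Since $\det(\chi,\xi)=\phi\chi$ for any column $\chi$, we obtain
\[
 \det A_0\cdot\phi(s)\chi=\det\bigl(A_0\chi,A_0\xi(s)\bigr)
 =\kappa_-(\det A)(s)\,\phi(a)A_0\chi
 =\kappa_+\kappa_-(\det A)(s)\,\phi(s)\chi .
\]
Finally $\phi(s)\ne0$, because $\pi_n(s)\ne0$.
\end{proof}

\begin{lemma}[Adding a pair of nodes]\label{step}
In Lemma~\ref{centre}, suppose that $A_{21}$ has a pole at $s$. This holds
whenever $V$ is adapted. Then $\theta\ne0$, and $VU$ is a frame at cutoff
$s+1$, adapted if $V$ is. If $s\le N-2$, then
\[
 \tau(s+2)\tau(s)/\tau(s+1)^2=\cQ_s[A].
\]
\end{lemma}

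\begin{proof}
By \eqref{three}, the residue of $A_{21}$ is $\omega\phi_1(a)\phi_1(s)$,
which is nonzero when $\phi_1$ is a multiple of $\pi_n$. Also
$\lambda=-\phi_2(a)/\phi_1(a)$. Replacing $V$ by $VZ[\lambda]$ conjugates
$A$ and $U$ by $Z[\lambda]$ and preserves $\theta$ and $\cQ_s[A]$.
So we may assume $\lambda=0$. Then
\begin{equation}\label{Ured}
 \phi_2(\pm a)=0,\qquad e=\binom01,\qquad U=\mat10{-\zeta}1,\qquad
 \zeta(z)=\frac{2a}{\theta(z^2-a^2)} .
\end{equation}
The first equality of \eqref{eigen} gives
$(A_0)_{11}=\kappa_+\phi_1(s)/\phi_1(a)$. Hence
\[
 \theta=-\frac{(A_0)_{11}}{(A_{-1})_{21}}
 =-\frac{\kappa_+}{\omega\phi_1(a)^2}\ne0 .
\]
Since $\kappa_+=1-\omega\phi_1(a)\phi_2'(a)$ and
$\omega\phi_1(a)\phi_2^*(a)=\omega\det V(a)=w(a)$, this can be rewritten as
\begin{equation}\label{res}
 -\phi_2^*(a)/\theta=w(a)\bigl(\phi_1(a)-\phi_2'(a)/\theta\bigr).
\end{equation}

The first column of $VU$ consists of the polynomial
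$\widetilde\phi=\phi_1-\zeta\phi_2$ and the function
$\phi_1^*-\zeta\phi_2^*=O(z^{-n-1})$. This function has only simple poles,
all at nodes $|x|\le a$, with residues $w(x)\widetilde\phi(x)$. That is
clear for $|x|\le s$, is \eqref{res} for $x=a$, and follows by parity for
$x=-a$. So the function is $\widetilde\phi^*$ at cutoff $a$. In the second
column, $\phi_2^*$ is the same at both cutoffs, because $\phi_2(\pm a)=0$.
Since $\deg(\zeta\phi_2)\le n$, the matrix $VU$ is a frame at cutoff $a$,
adapted if $V$ is.

Now apply Lemma~\ref{centre} to $VU$. The matrix $U(z+1)^{-1}A(z)$ is regular
at $a$; call its columns $G_1,G_2$. Then $A^U=(G_1-\zeta G_2,\ G_2)$, and
$\zeta$ has residue $1/\theta$ at $a$. So the constant term of $A^U$ at $a$
has determinant
\[
 \det(G_1-G_2'/\theta,\ G_2)=\det A+\det(G_2,G_2')/\theta
 \qquad(z=a).
\]
From $G_2=(A_{12},\ A_{22}+\zeta(z+1)A_{12})^{\mathsf T}$ we get, at $z=a$,
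\[
 \det(G_2,G_2')=\det(Ae,A'e)+\zeta'(a+1)A_{12}^2,\qquad
 \zeta'(a+1)=-\frac{4a(a+1)}{\theta(2a+1)^2}.
\]
Since $A_{12}^2=\det(e,Ae)^2$, division by $\det A(a)$ gives \eqref{Q}.
\end{proof}

By \eqref{dict}, Lemma~\ref{step} contains the local formula
\cite[Proposition~5.1]{S} for both weights.

\section{Normal forms and the proof of the theorem}

We return to \eqref{pearson}. Say that a symmetric matrix \eqref{sym} has
\emph{type} $(\gamma,\epsilon)$ if
\[
 \deg_u\ell\le1,\qquad\deg_ut\le2,\qquad
 B=\epsilon^m\psi^{m+3}\Bigl(1+\frac{\epsilon\gamma-1}{\psi}+O(\psi^{-2})\Bigr).
\]

\begin{lemma}\label{types}
The matrices of type $(\gamma,\epsilon)$ with $\deg_u\ell=1$ are exactly the
matrices $P^{T_{\gamma,\epsilon}C}$, where $P\in\cN_{s,\gamma}$ and $C$ is
constant, invertible and upper triangular.
\end{lemma}

\begin{proof}
Such a $C$ preserves the type. Indeed, a constant $Z[\beta]$ adds
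$\beta\ell$ to $B$ and $-\beta(B+\bar B)-\beta^2\ell$ to $t$, and
$\deg_u(B+\bar B)\le2$. So take $\ell=u-f$ and write $B=\psi B_1+B_0$.
The condition on $B$ says that $B_0=qu^2+O(u)$ and
\[
 B_1=(\gamma-q)u+O(1)\quad(m=1),\qquad B_1=u^2+O(u)\quad(m=2).
\]
The determinant gives $(u-f)t=(u+\frac14)B_1^2-B_0^2-\sD$, where
$\sD=(-1)^mu^{m+3}+\cdots$. So $\deg_ut\le2$ is automatic for $m=1$. For
$m=2$ it means $2[u]B_1=q^2-\frac14+[u^4]\sD$.

By \eqref{zsq}, applying $T_{\gamma,\epsilon}^{-1}$ replaces $B_1$ by
$h=B_1+q(u-f)$ and $B_0$ by $B_0-q(u+\frac12)(u-f)$. Note that
$(q+1)^2=\gamma^2$ when $m=2$. Hence the conditions above say exactly that
$h$ satisfies \eqref{h} and that the new $B_0$ has degree at most one.
A constant $Z[\beta]$, which commutes with $T_{\gamma,\epsilon}$, then makes
$B_0$ constant.
\end{proof}

\begin{lemma}\label{cas}
Let $0\le n<2s$ and $\gamma_n=\nu-\frac{m+1}2-n$. The matrix
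$\Pi_n=c_sD^{V_n}$ is symmetric of type $(\gamma_n,+)$, and its second
column vanishes at $0$. It has $\deg_u\ell=1$ unless $m=2$ and $\gamma_n=0$.
\end{lemma}

\begin{proof}
Put $[i,j]=\sigma\,\pi_i^*(z+1)\pi_j(z)-\bar\sigma\,\pi_i(z+1)\pi_j^*(z)$.
Matrix multiplication gives
\[
 \Pi_n=\frac1{\eta_n}
 \mat{-(z+1)[n+1,n]}{-u\,[n+1,n+1]}{{[n,n]}}{z\,[n,n+1]},
 \qquad\det\Pi_n=\sD .
\]
Let $w_s$ equal $w$ on $\{-s,\dots,s\}$ and zero elsewhere. The only
possible poles of $[i,j]$ are simple poles at integers $x$, with residue
\[
 \bigl(\sigma(x)w_s(x+1)-\bar\sigma(x)w_s(x)\bigr)\pi_i(x+1)\pi_j(x).
\]
This is zero, by \eqref{pearson} and because $\sigma,\bar\sigma$ vanish at
$s$ and $-s-1$. So $[i,j]$ is a polynomial.

Let $G_{ij}$ be the first term of $[i,j]$. Parity and \eqref{asym} give
\[
 [i,j]=G_{ij}+(-1)^{i+j}\,\overline{G_{ji}},\qquad
 G_{ij}=\eta_i\psi^{m+1+j-i}
 \Bigl(1+\frac{\gamma_i+\gamma_j}{2\psi}+O(\psi^{-2})\Bigr).
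\]
The first formula shows that $\Pi_n$ is symmetric. The two together show
that $[i,i]/\eta_i$ is $2u+\mathrm{const}$ for $m=1$ and
$2\gamma_iu+\mathrm{const}$ for $m=2$, and that
$z[n,n+1]/\eta_n=\psi^{m+3}(1+(\gamma_n-1)/\psi+O(\psi^{-2}))$.
\end{proof}

\begin{lemma}\label{swap}
For any $\gamma$, the map $\cC_s$ sends its domain in $\cN_{s,\gamma}$
injectively into $\cN_{s,\gamma-1}$. Its inverse is given by the same
recipe with $T_{\gamma-1,-}$ in place of $T$.
\end{lemma}

\begin{proof}
If the second column of \eqref{sym} vanishes at $0$, then $z\mid B$ and
$u\mid t$. Hence
\[
 \Pi^J=\mat{(z+1)B/z}{-u\ell}{-t/u}{-z\bar B/(z+1)}
\]
is again symmetric, and its second column vanishes at $0$. Call such a
$\Pi$ \emph{reduced} if $\deg_u\ell=1$ and $\deg_ut=2$.
For $\Pi$ of type $(\gamma,\epsilon)$,
\[
 -z\bar B/(z+1)=(-\epsilon)^m\psi^{m+3}
 \bigl(1-\epsilon\gamma/\psi+O(\psi^{-2})\bigr),
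\]
so $\Pi^J$ has type $(\gamma-\epsilon,-\epsilon)$. Since $J^2=-I$, the map
$\Pi\mapsto\Pi^J$ is an involution exchanging the reduced matrices of types
$(\gamma,+)$ and $(\gamma-1,-)$. It respects conjugation by constant
diagonal matrices.

By Lemma~\ref{types}, the reduced matrices of type $(\gamma,\epsilon)$ are,
up to such conjugation, the matrices $P^{T_{\gamma,\epsilon}Z[\lambda_0]}$
with $P\in\cN_{s,\gamma}$ and $\deg_ut=2$. Here $P$ determines $\lambda_0$,
and is recovered as the normal form. So $\cC_s$ and the stated inverse are
the two directions of this involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $n=2k-2$, so that $\gamma_n=\gamma$ and $\gamma_{n+1}=\gamma-1$.
By \eqref{dict} and Lemmas~\ref{types} and~\ref{cas}, the matrices $P_s$ and
$\widehat P_s$ exist, are the normal forms of $\Pi_n$ and $\Pi_{n+1}$, and
lie in $\cN_{s,\gamma}$ and $\cN_{s,\gamma-1}$. The same lemmas give
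\begin{equation}\label{key}
 P_s^{\,T_{\gamma,+}}=c_sD^{V},\qquad
 \widehat P_s^{\,T_{\gamma-1,+}}=c_sD^{\widehat V}
\end{equation}
for adapted frames $V,\widehat V$ of degrees $n,n+1$.

(a) The second column of $\Pi_n$ vanishes at $0$, so $\Pi_n$ is a constant
diagonal conjugate of $P_s^{TZ[\lambda_0]}$. Hence $\cC_sP_s$ is the normal
form of $\Pi_n^J$. Now $V_nJ=(X_{n+1},-zX_n)$, and the three-term
recurrence says
\[
 V_{n+1}=V_nJ\mat1{z^2}0{\beta_{n+1}} .
\]
Thus $\Pi_n^J$ is equivalent to $\Pi_{n+1}$, and $\cC_sP_s=\widehat P_s$.
Lemma~\ref{swap} gives the inverse.

(b) Apply Lemma~\ref{step} to \eqref{key}, and use \eqref{gap} and
\eqref{dict}.

(c) By \eqref{key}, $\Phi_sP_s$ is the normal form of $c_{s+1}D^{VU}$.
By Lemma~\ref{step}, $VU$ is an adapted frame at cutoff $s+1$, so this
normal form is $P_{s+1}$. Likewise $\Phi_s\widehat P_s=\widehat P_{s+1}$.
By (a), $\widehat P_{s+1}=\cC_{s+1}P_{s+1}=\cC_{s+1}\Phi_s\cC_s^{-1}\widehat P_s$.

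(d) Cramer's rule for the orthogonality equations of $\mathsf p_k$ gives
$\varepsilon_H(s)=(-1)^k\Delta_s[\widehat w]/\Delta_s[w]\ne0$, also for
$s=\infty$. Now use \eqref{gap}. This argument applies to any locally
finite symmetric support with at least $k$ positive nodes in $[-s,s]$.
\end{proof}

\section{Two complements}\label{extra}

The coefficient in Theorem~\ref{main}(b) is centred at $s+1$ but is written
in the coordinates at $s$. In the coordinates at its own centre it factors.

\begin{proposition}[Product formula]
Under the hypotheses of Theorem~\ref{main}, form
\[
 \Lambda(z)=\frac{\psi h(u)-p}{u-f}-q(z+1)^2
\]
from $P_s$, with $q=1$ if $m=1$ and $q=\gamma-1$ if $m=2$. Then
\[
 \frac{\E_{s+1}\E_{s-1}}{\E_s^2}
 =\frac{(f-s(s+1))^2\,\Lambda'(s)\,\Lambda'(-s-1)}
 {s(s+1)(2s+1)^2\,d(s)\,d(-s-1)} .
\]
The same holds for $\widehat\E$, with $\widehat P_s$ and $\gamma-1$ in place
of $P_s$ and $\gamma$.
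\end{proposition}

\begin{proof}
Let $A=P_s^T/c_s$. Then $A_{11}/A_{21}=\Lambda$ and
$A_{22}/A_{21}=-\bar\Lambda$. A constant row operation and a constant column
operation, which preserve $\det A_0$, turn $A$ into
\[
 A_{21}\mat{\Lambda-\Lambda(s)}{O((z-s)^2)}{1}{\bar\Lambda(s)-\bar\Lambda}.
\]
The upper right entry has this order because $\det A$ is regular at $s$.
The residue of $A_{21}$ is $-r/c_s'(s)$, so
$\det A_0=r^2\Lambda'(s)\Lambda'(-s-1)/c_s'(s)^2$. The stated denominator is
$c_s'(s)^2(\det A)(s)$. Now apply \eqref{key} and Lemma~\ref{centre}.
The argument for $\widehat P_s$ is identical.
\end{proof}

For example, take $w=(1,4,6,4,1)$, $d=z+3$ and $k=s=1$. Then $f=17/7$,
$\Lambda'(1)=-64$ and $\Lambda'(-2)=-3$. The formula gives
$24/49=16\cdot6/14^2$, as it should.

The conjugacy in Theorem~\ref{main}(c) also holds at points that do not
come from a weight. This is \cite[Theorem~4.8]{S} on the spectral charts.

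\begin{proposition}
Let $\gamma\in\mathbb C$ and $1\le s\le N-2$. The map $\Phi_s$ sends its
domain in $\cN_{s,\gamma}$ into $\cN_{s+1,\gamma}$, and
$\Phi_s\cC_s=\cC_{s+1}\Phi_s$ wherever both sides are defined.
\end{proposition}

\begin{proof}
Put $\Pi=P^T$, $A=\Pi/c_s$ and $\Pi^+=c_{s+1}A^U$. We first show that $\Pi^+$
has type $(\gamma,+)$ at cutoff $s+1$. After conjugation by $Z[\lambda]$,
we may take $\lambda=0$ and $U$ as in \eqref{Ured}. Since $\det A$ is regular
at $s$, the first row of $A$ is $\Lambda$ times the second, plus $O(z-s)$.
Both $\Lambda$ and $1+\zeta(z+1)\Lambda$ vanish at $s$. So $U(z+1)^{-1}A$,
and hence $\Pi^+$, is regular at $s$. The identity
$\bar\Pi^+=-\adj\Pi^+$ gives regularity at $-s-1$, and $c_{s+1}$ cancels
the simple poles at $a$ and $-a-1$. Thus $\Pi^+$ is a symmetric polynomial
matrix. Since $U=I+O(z^{-2})$ and $c_{s+1}/c_s=1+O(z^{-2})$, we have
$\Pi^+=\Pi+O(z^{m+1})$, so the type is unchanged. Lemma~\ref{types} now gives
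the first assertion.

By the same lemma and the definitions, $\cC_{s+1}\Phi_sP$ and
$\Phi_s\cC_sP$ are the normal forms of the symmetric matrices
$c_{s+1}A_1$ and $c_{s+1}A_2$, where
\[
 A_1=A^{UC_1J},\qquad A_2=A^{C_2JS\widehat U}.
\]
Here $C_1,C_2$ are constant, $S$ is the matrix of an equivalence, and
$\widehat U$ is the matrix $U$ for $\cC_sP$. So $A_2=A_1^H$ with
\[
 H=\bigl(J^{-1}C_1^{-1}U^{-1}C_2J\bigr)\,S\,\widehat U .
\]
The matrix $H$ is even, has nonzero constant determinant, and is regular
away from $0,\pm a$. It satisfies $H(z+1)A_2=A_1H(z)$, and
$A_i^{-1}=\bar A_i$.

At $z=s$ both $A_i$ are regular and invertible, so $H$ is regular at $a$,
and hence at $-a$. At $z=0$, the matrix $H(z)=\bar A_1H(z+1)A_2$ has at most
a simple pole; being even, it has none. So $H$ is a polynomial in $z^2$.
At infinity, each of the three displayed factors of $H$ has the form
$\smat{O(1)}{O(z^2)}{O(z^{-2})}{O(1)}$, and hence so does $H$. Therefore $H$
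is the matrix of an equivalence, and the two normal forms agree.
\end{proof}

\end{document}
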